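\documentclass[11pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{Factorial states with no factorial extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a factorial state on a C*-subalgebra need not extend to a factorial state. This settles the general factorial state extension problem, whose separable case has a positive answer by theorems of Longo and Popa. The state can be the unique trace of a simple subalgebra of a simple nuclear C*-algebra of density character $\aleph_1$, or the trace of a $\text{II}_1$ factor. The proofs use no additional set-theoretic axioms, and rest on the observation that uniqueness of a limit of pavings can force a representation to have nontrivial center.
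\end{abstract}

\maketitle

\section{Introduction}

In this paper $\A \subseteq \B$ is an inclusion of C*-algebras, with a common unit unless we say otherwise. A state is \textit{factorial} if its GNS representation generates a factor. Pure states are the basic examples, and the Krein-Milman theorem shows that each pure state of $\A$ is the restriction of a pure state of $\B$. Our question is, ``Must a \textit{factorial} state of $\A$ be the restriction of a factorial state of $\B$?''

The question is usually attributed to Sakai, and it grew out of work on the noncommutative Stone-Weierstrass problem (\cite[Section 4.7]{Sa}, \cite{AnB}). The answer is yes when the state generates an injective factor, and so whenever $\A$ is nuclear. In 1984 Longo (\cite{L}) and Popa (\cite{P84}) showed that it is yes whenever $\A$ is separable, and thereby proved the factorial Stone-Weierstrass conjecture for separable algebras. Archbold and Batty (\cite{ArB}) studied the extensions further. As far as we know, the general case has remained open.

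We show that the general answer is no. There is a simple nuclear $\B$ of density character $\aleph_1$, with a simple subalgebra $\A$, such that the unique tracial state of $\A$ has no factorial extension (Theorem \ref{T:main}). In view of the positive results, the density character cannot be lowered and the nuclearity cannot be transferred to $\A$. It does not help to assume that the subalgebra is a von Neumann algebra and the state is normal: there is a $\text{II}_1$ factor $\M$ inside a C*-algebra all of whose factorial states are singular on $\M$ (Theorem \ref{T:factor}). There are also counterexamples acting on separable Hilbert space (Corollary \ref{T:sep}).

One step of the proof resembles a result of Akemann and Sherman (\cite{AS}). They observed that when the pavings along a sequence of partitions have only one weak* limit, the convergence improves and the limit is normal. We use a similar passage from uniqueness to stronger convergence in order to manufacture central elements. The same conditional expectation will be both the paving by a symmetry in $\A$ and a limit of pavings by symmetries in an abelian subalgebra of $\B$. Uniqueness of the limit forces the latter symmetries to converge strongly, and comparing the two descriptions gives an element of the center. The theorem of \cite{AS} concerns sequences and relies on the Grothendieck property. Our nets are uncountable, and we prove the statement we need directly (Theorem \ref{T:central}).

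The examples are built from uncountably generated free groups, where a state can detect only a small set of generators. Related countability phenomena were found by Popa (\cite{P83}) and by Akemann, Wassermann, and Weaver (\cite{AWW}).

\section{Background} \label{S:back}

For a state $\psi$ on $\B$ we write $\pi_\psi$ and $\xi_\psi$ for the GNS representation and its cyclic vector, and we put $\N_\psi = \pi_\psi(\B)''$. A state on a von Neumann algebra is \textit{singular} if every nonzero projection dominates a nonzero projection on which the state vanishes. A singular state is never normal.

A \textit{symmetry} is a self-adjoint unitary. A symmetry $s \in \B$ determines the partition of unity $p_\pm = (1 \pm s)/2$, and hence the \textit{paving}
$$b_s = p_+ b p_+ + p_- b p_- = \tfrac12 (b + sbs), \qquad b \in \B.$$
The map $b \mapsto b_s$ is a conditional expectation onto the relative commutant of $s$. We say that a net of symmetries $\{s_i\} \subset \B$ \textbf{paves like} a symmetry $w \in \B$ if $b_{s_i} \to b_w$ in norm for every $b \in \B$. Equivalently,
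\begin{equation} \label{E:like}
\|s_i b s_i - wbw\| \to 0, \qquad b \in \B.
\end{equation}
It suffices to check \eqref{E:like} on a set that generates $\B$ as a C*-algebra.

The next theorem collects what we use from the literature. The failure of factorial extension depends on none of it; these facts serve to sharpen the examples and to put them in context.

\begin{theorem} \label{T:facts} ${}$
\begin{enumerate}
\item If $\A$ is separable, every factorial state of $\A$ extends to a factorial state of $\B$ $($\cite{L}, \cite{P84}$)$.
\item Let $\varphi$ be a state on $\A$. If $\pi_\varphi(\A)'$ has an injective von Neumann subalgebra $\Q$ with $\Q' \cap \pi_\varphi(\A)' = \mathbb{C}$, then $\varphi$ extends to a factorial state of $\B$.
\item Let a countable group $G$ act on a compact Hausdorff space $X$. Suppose that there are continuous maps $m_n$ from $X$ to the probability measures in $\ell^1(G)$ such that
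$$\sup_{x \in X} \|g \cdot m_n(x) - m_n(gx)\|_1 \to 0, \qquad g \in G.$$
Then the full crossed product $C(X) \rtimes G$ is nuclear $($\cite{AD}, \cite[Section 4.3]{BO}$)$. Nuclearity passes to quotients and to closures of directed unions $($\cite{BO}$)$.
\item Every C*-algebra of density character at most $\aleph_1$ embeds in the Calkin algebra $($\cite{FHV}$)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (2) is the standard argument behind (1). We include it to make clear that it uses no separability.

Write $\pi = \pi_\varphi$. The algebra $\Q'$ is injective and contains $\pi(\A)$. So the unital completely positive maps $\B \to \Q'$ that extend $\pi$ form a nonempty convex set, which is compact in the point-weak* topology. Let $\Phi$ be an extreme point, with minimal Stinespring dilation $\Phi = V^* \rho(\cdot) V$. Since $\Phi$ is multiplicative on $\A$, we have $\rho(a) V = V \pi(a)$ for $a \in \A$. By \cite[Theorem 1.3.1]{Ar} there is a *-homomorphism $q \mapsto \tilde q$ from $\Q$ into $\rho(\B)'$ with $\tilde q V = Vq$.

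Let $z$ be a central projection of $\rho(\B)''$. Then $V^* z \rho(b) V \in \Q'$ for all $b \in \B$, and $V^* z V$ also commutes with $\pi(\A)$. Hence $V^* z V$ is a scalar $t \in [0,1]$. If $t$ is $0$ or $1$, minimality gives $z = t1$. Otherwise $t^{-1} V^* z \rho(\cdot) V$ and $(1-t)^{-1} V^* (1-z) \rho(\cdot) V$ belong to our convex set, and $\Phi$ is a proper convex combination of them. Extremality gives $V^*(z - t)\rho(\B) V = 0$, so again $z = t1$ by minimality, which is impossible. Thus $\rho(\B)''$ is a factor, and the vector $V \xi_\varphi$ defines a factorial extension of $\varphi$.
\end{proof}

\section{Uniqueness implies centrality}

Everything in this paper depends on the implication (1) $\Rightarrow$ (4) below.

\begin{theorem} \label{T:central}
Suppose that $\{s_i\} \subset \B$ paves like $w \in \B$. Let $\psi$ be a state on $\B$, and write $\pi = \pi_\psi$, $\xi = \xi_\psi$. The following conditions are equivalent:
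\begin{enumerate}
\item $\psi(s_i) \to 1$;
\item the net $\{\pi(s_i)\}$ has a unique weak* limit point in $\N_\psi$, and this point fixes $\xi$;
\item the net $\{\pi(s_i)\}$ converges strongly to a symmetry $S \in \N_\psi$ that fixes $\xi$.
\end{enumerate}
They imply
\begin{enumerate}
\item[(4)] there is a symmetry $Z$ in the center of $\N_\psi$ with $Z\xi = \pi(w)\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): We have $\|\pi(s_i)\xi - \xi\|^2 = 2 - 2\psi(s_i) \to 0$. Together with \eqref{E:like}, this gives
$$\pi(s_i)\pi(b)\xi = \pi(s_i b s_i)\pi(s_i)\xi \to \pi(wbw)\xi, \qquad b \in \B.$$
Weak* limit points exist by compactness, and any one of them, say $S$, satisfies
$$S\pi(b)\xi = \pi(wbw)\xi, \qquad b \in \B.$$
This determines $S$, because $\xi$ is cyclic. Taking $b = 1$ shows that $S\xi = \xi$.

(2) $\Rightarrow$ (3): A bounded net with only one weak* limit point $S$ converges to it, and here $S$ is self-adjoint. By \eqref{E:like} we have $\|s_i b - wbw s_i\| \to 0$, so
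\begin{equation} \label{E:intertwine}
S\pi(b) = \pi(wbw)S, \qquad b \in \B.
\end{equation}
Thus $S^2$ commutes with $\pi(\B)$ and fixes $\xi$, whence $S^2 = 1$. Unitaries that converge weakly to a unitary converge strongly.

(3) $\Rightarrow$ (1): Evaluate at $\xi$.

(3) $\Rightarrow$ (4): The symmetry $S$ satisfies \eqref{E:intertwine}. In particular it commutes with $\pi(w)$, so $Z = \pi(w)S$ is a symmetry in $\N_\psi$, and $Z\xi = \pi(w)\xi$. For $b \in \B$,
$$Z\pi(b) = \pi(w)\pi(wbw)S = \pi(b)Z.$$
Therefore $Z$ is central.
\end{proof}

\begin{corollary} \label{T:sharp}
If $\{s_i\}$ paves like $w$, and $\psi$ is a factorial state with $\psi(s_i) \to 1$, then $\psi(w) = \pm 1$.
\end{corollary}

\begin{proof}
The only central symmetries in a factor are $\pm 1$.
\end{proof}

One such net cannot constrain every state. We will arrange for uncountably many of them, in such a way that each state satisfies condition (1) for nearly all.

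\section{Crossed products by uncountable free groups} \label{S:ex}

Fix an uncountable cardinal $\kappa$, and let $\Gamma$ be the free group on $\{a_\alpha\}_{\alpha < \kappa}$. We identify its elements with reduced words. For $J \subseteq \kappa$, let $\Gamma_J$ be the subgroup generated by $\{a_\alpha\}_{\alpha \in J}$. Let $\chi_\alpha : \Gamma \to \{\pm 1\}$ be the homomorphism that sends $a_\alpha$ to $-1$ and the other generators to $1$. The \textit{cone} of $g \in \Gamma$ is the set of reduced words that begin with $g$.

Give $Y = \{\pm 1\}^\kappa$ the product of the uniform measures, and let $y_\alpha$ be the coordinate functions. All our operators act on $\ell^2(\Gamma) \otimes L^2(Y)$. We let $\ell^\infty(\Gamma)$ act by multiplication on the first leg. With $\lambda$ the left regular representation, put
$$u_g = \lambda_g \otimes 1, \qquad w_\alpha = \chi_\alpha \otimes y_\alpha, \qquad g \in \Gamma, \: \alpha < \kappa.$$
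The $w_\alpha$ are symmetries. They commute with each other and with $\ell^\infty(\Gamma)$, and
\begin{equation} \label{E:w}
w_\alpha u_g w_\alpha = \chi_\alpha(g) u_g.
\end{equation}
From now on $\A$ is the C*-algebra generated by all the $u_g$ and $w_\alpha$, and $\M = \A''$. (So $\A$ is the reduced crossed product of $C(Y)$ by the action in which $a_\alpha$ flips the coordinate $\alpha$.) Let $\tau$ be the vector state given by $\zeta = \delta_e \otimes 1$, and write $w_F = \prod_{\alpha \in F} w_\alpha$ for finite $F \subset \kappa$.

\begin{lemma} \label{T:trace}
The algebra $\A$ is simple, and $\tau$ is its unique tracial state. The GNS representation of $\tau$ generates the $\text{II}_1$ factor $\M$, so $\tau$ is factorial.
\end{lemma}

\begin{proof}
The vectors $u_g w_F \zeta = \delta_g \otimes \prod_{\alpha \in F} y_\alpha$ form an orthonormal basis, so $\zeta$ is cyclic for $\A$. The unitaries $\pm u_g w_F$ form a group whose span is dense in $\A$, and $\tau$ vanishes on all of them except $\pm 1$. It follows that $\tau$ is tracial on $\A$, and hence on $\M$. A cyclic trace vector is separating, so $\tau$ is faithful on $\M$.

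We now use the averaging method of Powers (\cite{Pow}). Let $x = \sum c_{g,F} u_g w_F$ be a finite sum, and let $T \subset \kappa$ be a finite set such that all the $g$ occurring lie in $\Gamma_T$ and all the $F$ occurring lie in $T$. Take distinct generators $b_1, \dots, b_n$ whose indices are outside $T$, and let $q_j \in \ell^\infty(\Gamma)$ be the indicator of the cone of $b_j$. For $e \neq g \in \Gamma_T$, the unitary $t_j = u_{b_j} u_g u_{b_j}^*$ satisfies $(1-q_j) t_j (1-q_j) = 0$. As the $q_j$ are orthogonal,
$$\Big\| \sum_j t_j \Big\| \leq \Big\| \sum_j q_j t_j \Big\| + \Big\| \sum_j (1-q_j) t_j q_j \Big\| \leq 2\sqrt{n}.$$
Each $u_{b_j}$ commutes with $w_F$ for $F \subseteq T$. So $n^{-1} \sum_j u_{b_j} x u_{b_j}^*$ converges in norm to $x_0 = \sum_F c_{e,F} w_F$. Next, the map $v \mapsto (v + u_{a_\alpha} v u_{a_\alpha}^*)/2$ kills $w_F$ if $\alpha \in F$ and fixes it otherwise. Applying these maps for all $\alpha \in T$ takes $x_0$ to $\tau(x)1$.

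By density, for every $x \in \A$ the scalar $\tau(x)1$ lies in the norm closed convex hull of the unitary conjugates of $x$. Thus $\tau$ is the only tracial state of $\A$. Since $\tau$ is faithful, every nonzero closed ideal contains $1$. Finally, a nonzero central projection $c \in \M$ gives a normal tracial state $\tau(c\,\cdot)/\tau(c)$. This agrees with $\tau$ on $\A$, and so on $\M$, which forces $c = 1$. Hence $\M$ is an infinite-dimensional finite factor.
\end{proof}

We turn to the abelian algebra that will supply the pavings. For $J \subseteq \kappa$ and $x \in \Gamma$, let $r_J(x)$ be the longest initial segment of $x$ that lies in $\Gamma_J$. The rest of $x$ is either empty or begins with a letter whose index is outside $J$. It follows that
\begin{equation} \label{E:prefix}
r_J(gx) = g\, r_J(x), \qquad g \in \Gamma_J, \: x \in \Gamma.
\end{equation}
For $\alpha \in J$, define a symmetry in $\ell^\infty(\Gamma)$ by
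$$s_{\alpha, J}(x) = \chi_\alpha(r_J(x)).$$
For $K \subseteq \kappa \setminus J$, let $p_{J,K} \in \ell^\infty(\Gamma)$ be the indicator of the set of $x$ in which $r_J(x)$ is followed by a letter with index in $K$. These projections have three properties:
\begin{align}
p_{J, K \cup K'} &= p_{J,K} + p_{J,K'} && \text{if $J, K, K'$ are pairwise disjoint}; \label{E:add} \\
p_{J,K} &\leq p_{J',K} && \text{if $J \subseteq J'$ and $K \cap J' = \emptyset$}; \label{E:mono} \\
s_{\alpha, J \cup K}(1 - p_{J,K}) &= 1 - p_{J,K} && \text{if $\alpha \in K$ and $K \cap J = \emptyset$}. \label{E:one}
\end{align}
The first is clear. For the second, if the first letter of $x$ with index outside $J$ has its index in $K$, then it is also the first letter with index outside $J'$. For the third, $p_{J,K}(x) = 0$ implies that $r_{J \cup K}(x) = r_J(x) \in \Gamma_J$, and $\chi_\alpha$ is trivial on $\Gamma_J$.

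We treat two cases together.
\begin{itemize}
\item[] Case 1: $\kappa = \aleph_1$, and \textit{small} means finite.
\item[] Case 2: $\kappa = \aleph_2$, and \textit{small} means countable.
\end{itemize}
In both cases $\D$ is the smallest unital C*-subalgebra of $\ell^\infty(\Gamma)$ that is invariant under left translation and contains the indicators of all cones, together with all $s_{\alpha,J}$ and $p_{J,K}$ for small $J, K$. We set
$$\B = C^*(\A, \D) \quad \text{in Case 1}, \qquad \B = C^*(\M, \D) \quad \text{in Case 2}.$$

\begin{lemma} \label{T:like}
Fix $\alpha < \kappa$, and let $L$ run through the small sets containing $\alpha$, ordered by inclusion. Then $\{s_{\alpha,L}\}$ paves like $w_\alpha$ in $\B$.
\end{lemma}

\begin{proof}
By \eqref{E:prefix} we have $s_{\alpha,L}(gx) = \chi_\alpha(g) s_{\alpha,L}(x)$ for $g \in \Gamma_L$, which means that
$$s_{\alpha,L}\, u_g\, s_{\alpha,L} = \chi_\alpha(g) u_g, \qquad g \in \Gamma_L.$$
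Compare this with \eqref{E:w}, and note that both $s_{\alpha,L}$ and $w_\alpha$ commute with $\D$ and with every $w_\beta$. We see that conjugation by $s_{\alpha,L}$ agrees with conjugation by $w_\alpha$ on the von Neumann algebra $\mathcal{R}_L$ generated by $\D$, all the $w_\beta$, and $\{u_g\}_{g \in \Gamma_L}$.

It remains to see that $\B$ is generated by elements that each lie in some $\mathcal{R}_L$. This is clear in Case 1. In Case 2, let $x \in \M$. Since $\tau$ is faithful, the strong topology is metrizable on bounded subsets of $\M$. By Kaplansky's density theorem, $x$ is then the strong limit of a \textit{sequence} of finite linear combinations of the $u_g w_F$. Only countably many generators occur in this sequence, so $x \in \mathcal{R}_L$ for a countable $L$.
\end{proof}

\begin{lemma} \label{T:small}
For each state $\psi$ on $\B$ there is a set $I \subset \kappa$ with $|I| < \kappa$ such that $\psi(s_{\alpha,L}) = 1$ whenever $L$ is small and $\alpha \in L \setminus I$.
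\end{lemma}

\begin{proof}
Let $J$ be small, and let $c$ be the supremum of $\psi(p_{J,K})$ over all small $K$ disjoint from $J$. Choose such sets $K_n$ with $\psi(p_{J,K_n}) \to c$, and let $J^*$ be the countable set $J \cup \bigcup_n K_n$. If $K$ is small and disjoint from $J^*$, then \eqref{E:add} gives $\psi(p_{J,K}) + \psi(p_{J,K_n}) \leq c$ for every $n$. Hence
\begin{equation} \label{E:star}
\psi(p_{J,K}) = 0 \qquad \text{for all small $K$ disjoint from $J^*$}.
\end{equation}

We claim that there is a set $I$ with $|I| < \kappa$ such that
\begin{equation} \label{E:closed}
\psi(p_{J,K}) = 0 \qquad \text{for all small $J \subseteq I$ and all small $K \subseteq \kappa \setminus I$}.
\end{equation}

In Case 1, put $I_0 = \emptyset$, and let $I_{n+1}$ be the union of the sets $J^*$ over all finite $J \subseteq I_n$. These sets are countable and increasing. Their union $I$ contains $J^*$ for each finite $J \subseteq I$, so \eqref{E:closed} follows from \eqref{E:star}.

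In Case 2, define countable sets $I_\eta$ for $\eta < \omega_1$ by $I_0 = \emptyset$ and $I_{\eta+1} = I_\eta^*$, taking unions at limit ordinals. Their union $I$ has cardinality at most $\aleph_1$. A countable $J \subseteq I$ lies in some $I_\eta$. For countable $K$ disjoint from $I$, \eqref{E:mono} and \eqref{E:star} then give $\psi(p_{J,K}) \leq \psi(p_{I_\eta,K}) = 0$. This proves the claim.

Now let $L$ be small and $\alpha \in L \setminus I$. Put $J = L \cap I$ and $K = L \setminus I$. By \eqref{E:closed}, the Cauchy-Schwarz inequality, and \eqref{E:one},
$$\psi(s_{\alpha,L}) = \psi(s_{\alpha,L}(1 - p_{J,K})) = \psi(1 - p_{J,K}) = 1. \qedhere$$
\end{proof}

\begin{theorem} \label{T:states}
In either case, let $\psi$ be a state on $\B$.
\begin{enumerate}
\item If $\psi$ is factorial, then $\psi(w_\alpha) = \pm 1$ for all $\alpha$ outside a set of cardinality less than $\kappa$.
\item If $\psi$ agrees with $\tau$ on $\A$, then the center of $\N_\psi$ has no minimal projections. In particular $\psi$ is not factorial.
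\end{enumerate}
\end{theorem}

\begin{proof}
Take $I$ from Lemma \ref{T:small}. For $\alpha \notin I$, the net $\{s_{\alpha,L}\}$ paves like $w_\alpha$ by Lemma \ref{T:like}, and $\psi$ takes the value $1$ on each of its terms. So (1) is an instance of Corollary \ref{T:sharp}.

For (2), Theorem \ref{T:central} gives central symmetries $Z_\alpha \in \N_\psi$ with $Z_\alpha \xi_\psi = \pi_\psi(w_\alpha)\xi_\psi$, for $\alpha \notin I$. By centrality, $(\prod_{\alpha \in F} Z_\alpha)\xi_\psi = \pi_\psi(w_F)\xi_\psi$ for every finite $F \subset \kappa \setminus I$. If $F$ has $n$ elements and $\varepsilon \in \{\pm 1\}^F$, the central projection $z_\varepsilon = \prod_{\alpha \in F} (1 + \varepsilon_\alpha Z_\alpha)/2$ therefore satisfies
$$\|z_\varepsilon \xi_\psi\|^2 = \tau\Big( \prod_{\alpha \in F} (1 + \varepsilon_\alpha w_\alpha)/2 \Big) = 2^{-n}.$$
These $2^n$ projections add to $1$, so a minimal central projection $z$ would lie under one of them. As $n$ is arbitrary, $z\xi_\psi = 0$. But $\xi_\psi$ is cyclic, so $z = 0$.
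\end{proof}

This already answers the question in the Introduction. The next two theorems say how well-behaved the algebras can be.

\begin{theorem} \label{T:main}
There is an inclusion of simple unital C*-algebras $\A \subseteq \B_1$ such that
\begin{enumerate}
\item $\B_1$ is nuclear and has density character $\aleph_1$;
\item $\A$ has a unique tracial state $\tau$, which is factorial;
\item no extension of $\tau$ to $\B_1$ is factorial.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in Case 1. Then $\B$ has $\aleph_1$ generators, and we first check that it is nuclear, using the familiar proof that a free group acts amenably on its boundary.

Fix a finite $J \subset \kappa$. For a word $v$, let $v|k$ be its initial segment of length $\min\{k, |v|\}$. Define probability measures on $\Gamma_J$ by
$$m_n(x) = \frac1n \sum_{k=0}^{n-1} \delta_{r_J(x)|k}, \qquad x \in \Gamma.$$
Let $g = a_\beta^{\pm 1}$ with $\beta \in J$, and let $v \in \Gamma_J$. If $v$ does not begin with $g^{-1}$, then $g(v|k) = (gv)|(k+1)$ for all $k$. If it does, then $g(v|(k+1)) = (gv)|k$ for all $k$. With \eqref{E:prefix} and the triangle inequality, this gives
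\begin{equation} \label{E:amen}
\|g \cdot m_n(x) - m_n(gx)\|_1 \leq 2|g|/n, \qquad g \in \Gamma_J, \: x \in \Gamma.
\end{equation}
The function $m_n$ takes finitely many values, and its level sets are finite Boolean combinations of cones. So it extends continuously to the spectrum of $\D$, in which the image of $\Gamma$ is dense, and \eqref{E:amen} persists.

Let $\C$ be the abelian C*-algebra generated by $\D$ and all the $w_\alpha$. It is normalized by the $u_g$, and its spectrum maps equivariantly onto that of $\D$. By Theorem \ref{T:facts}(3) the full crossed product $\C \rtimes \Gamma_J$ is nuclear, and so is its quotient $C^*(\C, \{u_g\}_{g \in \Gamma_J})$. As $J$ varies, these quotients form a directed family with dense union in $\B$. Thus $\B$ is nuclear.

Let $\B_1$ be the quotient of $\B$ by a maximal ideal. It is simple and nuclear. By Lemma \ref{T:trace} the algebra $\A$ is simple, so it embeds unitally in $\B_1$, and (2) holds. The $\aleph_1$ unitaries $u_g$ are at mutual distance at least $\sqrt 2$, so the density character of $\B_1$ is exactly $\aleph_1$. A factorial extension of $\tau$ to $\B_1$ would pull back to a factorial extension on $\B$, contrary to Theorem \ref{T:states}(2).
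\end{proof}

\begin{theorem} \label{T:factor}
There is a unital C*-algebra $\B$ containing a $\text{II}_1$ factor $\M$ such that every factorial state of $\B$ restricts to a singular state of $\M$. In particular, no normal state of $\M$ has a factorial extension to $\B$.
\end{theorem}

\begin{proof}
Work in Case 2, and let $\psi$ be a factorial state of $\B$. By Theorem \ref{T:states}(1) there are distinct indices $\alpha_1, \alpha_2, \dots$ with $\psi(w_{\alpha_j}) = \varepsilon_j \in \{\pm 1\}$. The projections
$$e_n = \prod_{j=1}^n (1 + \varepsilon_j w_{\alpha_j})/2 \in \M$$
satisfy $\psi(e_n) = 1$ and $\tau(e_n) = 2^{-n}$. We finish as in \cite[Lemma 4.3]{AS}. Given a nonzero projection $p \in \M$, choose $n$ with $2^{-n} < \tau(p)$. Then $p \wedge (1 - e_n)$ has trace at least $\tau(p) - 2^{-n} > 0$, and $\psi$ vanishes on it. So $\psi|_\M$ is singular.
\end{proof}

The Longo-Popa theorem requires a separable algebra, and a separable Hilbert space is not enough.

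\begin{corollary} \label{T:sep}
There are C*-algebras $\tilde\A \subseteq \tilde\B$ of operators on $\ell^2$ (not asserted to be unital) and a factorial state of $\tilde\A$ that has no factorial extension to $\tilde\B$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:facts}(4) we may regard the algebras $\A \subseteq \B_1$ of Theorem \ref{T:main} as subalgebras of the Calkin algebra. Let $\tilde\A \subseteq \tilde\B$ be their preimages, and pull $\tau$ back to $\tilde\A$. This state is factorial and vanishes on the compact operators. Any state extension to $\tilde\B$ therefore descends to an extension of $\tau$ to $\B_1$, with the same GNS von Neumann algebra.
\end{proof}

The proofs in the separable case supply an irreducible injective subfactor, so that Theorem \ref{T:facts}(2) applies. Such a subfactor cannot exist here.

\begin{corollary} \label{T:noinj}
For $\kappa = \aleph_1$, the $\text{II}_1$ factor $\M$ has no injective von Neumann subalgebra with trivial relative commutant.
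\end{corollary}

\begin{proof}
The vector $\zeta$ is a cyclic trace vector, so $\M' = \pi_\tau(\A)'$ is anti-isomorphic to $\M$. If $\M$ had such a subalgebra, then so would $\M'$, and Theorem \ref{T:facts}(2) would contradict Theorem \ref{T:states}(2).
\end{proof}

\begin{remark} \label{T:types}
Type I factorial states always extend: take $\Q = \pi_\varphi(\A)'$ in Theorem \ref{T:facts}(2). Extension fails for each of the types $\text{II}_1$, $\text{II}_\infty$, and III. To see this, let $\varphi$ be a factorial state on a unital C*-algebra $\mathcal{E}$, and consider the factorial state $\tau \otimes \varphi$ on $\A \otimes_{\min} \mathcal{E} \subseteq \B_1 \otimes_{\min} \mathcal{E}$. A factorial state on a tensor product restricts to a factorial state on each tensor factor, so $\tau \otimes \varphi$ has no factorial extension. It is of type $\text{II}_\infty$ when $\varphi$ is of type $\text{I}_\infty$, and of type III when $\varphi$ is.
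\end{remark}

\begin{remark} \label{T:unique}
A pure state with a unique pure extension has a unique state extension. The factorial analogue is false. Embed $\A$ diagonally in $\B_1 \oplus \A$. A factorial state of the direct sum is supported on one summand, so $\tau$ has exactly one factorial extension. It has many other state extensions.
\end{remark}

We do not know whether the factor in Theorem \ref{T:factor} can be generated by $\aleph_1$ elements. Our examples also do not decide the factorial Stone-Weierstrass conjecture for nonseparable algebras.

\end{document}
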